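# The Optimal Smoothing of the GPY Sieve

Claude

*Autonomous unpublished manuscript*

**Abstract:** Motohashi and Pintz [6] confined the sieve of Goldston, Pintz and Yıldırım [3] to smooth moduli, and deduced bounded gaps between primes from a bilinear remainder estimate at a level $\theta>\frac12$. By damping the sieve with a multiplicative function we raise its efficiency from $4$ to $e^{1+\gamma}=4.84\ldots$. The same estimate is then needed only at a level $\theta>2e^{-1-\gamma}=0.413\ldots$, so the Bombieri–Vinogradov theorem suffices. We find the asymptotically best efficiency for every degree of smoothness, and prove that no non-negative weight of this shape exceeds it (Theorems 1 and 2).

We also solve the smoothing problem for arbitrary Selberg weights, including those of Maynard and Tao (Theorem 3). The answer involves Dickman's function, and exceeds what the truncated weights of Polymath [7] can give.

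**1.** Fix an admissible set $\mathcal H$ of $k\ge2$ integers, and constants $0<\theta<1$, $0<\omega\le2$. With $N\to\infty$, put
$$R=N^{\theta/2},\qquad w=R^\omega,\qquad u=k\omega,\qquad \mathcal P=\prod_{p\le w}p.\tag{1.1}$$
For square-free $q$, let $X_q(n)$ be the indicator of the condition $q\mid\prod_{h\in\mathcal H}(n+h)$. Let $k_p$ count the classes modulo $p$ on which $X_p=1$. Thus $1\le k_p<p$, and $k_p=k$ for large $p$. Write $\varpi(n)=\log n$ at primes and $\varpi(n)=0$ elsewhere.

A real function modulo $\mathcal P$ has *level* $D$ if it is a linear combination of indicators of residue classes to moduli $q\mid\mathcal P$, $q\le D$. A *weight* is a non-negative function $\nu\ne0$ of level $R^2$. We call it *one-dimensional* if
$$\nu=\sum_{q\mid\mathcal P,\ q\le R^2}c_qX_q.\tag{1.2}$$
When $\omega=2$, no smoothness is imposed.

Let $E$ be the mean over $n$ modulo $\mathcal P$, and $E_h$ the mean over those $n$ with $(n+h,\mathcal P)=1$. The *efficiency* of $\nu$ is
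$$\mathcal M(\nu)=\frac{\sum_{h\in\mathcal H}E_h\nu}{(\log R)\,E\nu}.$$
If the remainder terms are negligible, then
$$\sum_{N<n\le2N}\Big\{\sum_{h\in\mathcal H}\varpi(n+h)-m\log3N\Big\}\nu(n)=\Big(\frac\theta2\mathcal M(\nu)-m+o(1)\Big)N(\log N)E\nu.\tag{1.3}$$
When this is positive, some $n+\mathcal H$ contains $m+1$ primes.

For a weight (1.2), the remainder in the sum over primes $n+h$ is $\sum c_q\Delta_h(q)$, where
$$\Delta_h(q)=\sum_{N<n\le2N}\varpi(n+h)X_q(n)-N\prod_{p\mid q}\frac{k_p-1}{p-1}.$$
We set $\Delta_h(q)=0$ if $q$ is not square-free, and define
$$\mathcal B_h(A,B)=\sup_{|\alpha_a|,\,|\beta_b|\le1}\Big|\sum_{a\le A,\ b\le B}\alpha_a\beta_b\Delta_h(ab)\Big|.\tag{1.4}$$

The weights of [3] are squares of sums $\sum_{d\le R}\mu(d)P(\log d/\log R)X_d$. Their efficiency can approach $4$ but cannot reach it (Soundararajan [8]); the best $P$ is determined in [1]. Motohashi and Pintz [6, Lemmas 3, 4 and Addendum] attained efficiency $4-O(k^{-1/2})$ with $\omega$ of order $k^{-1/2}$, and bounded the remainder through (1.4) with $AB=R^{2+\omega+o(1)}$. This is why they require $\theta>\frac12$. Zhang [11] later reached such a level for smooth moduli.

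Maynard [5] and Tao passed the value $4$ by giving up the shape (1.2), so that the coefficients depend on the residue class. Polymath [7] showed that this yields efficiency $\log k+O(1)$, and adapted it to smooth moduli by requiring each of the $k$ divisors to be at most $w$. The resulting optimum is denoted by $M_k^{[\omega]}$. For later developments see [4], [9], [12].

Our purpose is to find the best efficiency for each $\omega$. Let $\gamma$ be Euler's constant and $\rho$ Dickman's function, and put
$$\Phi(u)=\begin{cases}e^\gamma u,&u\le1,\\ e^{\gamma+1-1/u},&u\ge1,\end{cases}\qquad\quad \Psi(u)=\min_{v\ge0}\,(u+v)\int_0^\infty\frac{\rho(t)}{1+vt}\,dt.\tag{1.5}$$
We shall prove that, as $k\to\infty$ and uniformly in $\omega$, the optimum is asymptotic to $\Phi(k\omega)$ among one-dimensional weights, and to $\Psi(k\omega)$ among squares of arbitrary functions of level $R$. The first optimum is reached with a remainder controlled by (1.4) for every factorisation $AB=R^2$. For example, at $\omega=6/k$ the one-dimensional optimum tends to $4.098\ldots$, whereas $M_k^{[\omega]}<3.84$.

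*Convention.* The letter $c$ denotes various positive absolute constants. The constants $C$, and those implied by $O$ and $\ll$, may depend on all fixed parameters. The divisor function is $\tau$.

**2.** We begin with a single prime $p\le w$. Under either $E$ or $E_h$ the variables $X_p$ are independent, with means $k_p/p$ and $(k_p-1)/(p-1)$ respectively. Hence for any function $F$ of the $X_p$, the mean $E_hF$ is independent of $h$ and equals
$$E^*F=E\Big(F\prod_{p\le w}L_p\Big),\qquad L_p=\frac p{p-1}\Big(1-\frac{X_p}{k_p}\Big).\tag{2.1}$$
Put
$$\chi_p=\frac{k_p-pX_p}{p-k_p},\qquad g_p=\frac{k_p}{p-k_p}.$$
Then $\chi_p$ takes the values $-1$ and $g_p$, and
$$E\chi_p=0,\qquad E\chi_p^2=g_p,\qquad E^*\chi_p=\frac1{p-1}.\tag{2.2}$$
Extend $\chi$ and $g$ multiplicatively to $r\mid\mathcal P$. The $\chi_r$ are orthogonal under $E$, with $E\chi_r^2=g_r$. This is Selberg's diagonalisation.

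Fix $s>0$ and put $\sigma=s/\log R$. We seek $y_p\in(0,1)$ such that
$$L_p\,(1+y_p\chi_p)=\kappa_p\,(1+y_pp^\sigma\chi_p),\qquad \kappa_p=1+\frac{y_p}{p-1}.\tag{2.3}$$
This is an eigenvalue equation, in which Rankin's factor $p^\sigma$ stands in for the constraint on the level.

The two sides have the same mean by (2.2), so it suffices that they agree when $X_p=1$. With $x=y_p(p^\sigma-1)/(1-y_p)$, that condition reads
$$1-\frac1{k_p}=\Big(1-\frac{1-y_p}p\Big)(1-x).$$
The right side is at most the left at $x=1/k_p$, and at least the left at $x=1/k_p-1/p>0$. We take a solution between these points. Then $y_p=\big(1+(p^\sigma-1)/x\big)^{-1}\le p^{-\sigma}$. On writing
$$t_p=\frac{\log p}{\log R},\qquad f(t)=\frac1{1+k(e^{st}-1)},$$
we have
$$y_p=f(t_p)\big(1+O(1/p)\big),\qquad 1-y_p=\big(1-f(t_p)\big)\big(1+O(1/p)\big)\ll t_p.\tag{2.4}$$

By Mertens' theorem, $\sum_{p\le w}G(t_p)t_p/p\to\int_0^\omega G(t)\,dt$ for continuous $G$. Since $\kappa_p=(1-1/p)^{-1}\big(1-(1-y_p)/p\big)$, the product $K=\prod_{p\le w}\kappa_p$ satisfies
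$$\frac{kK}{\log R}\to e^\gamma u\exp\Big(-\int_0^\omega\frac{1-f(t)}t\,dt\Big).$$
Here $st\le e^{st}-1\le ste^{s\omega}$, so the integral lies between $\log(1+us)$ and $\log(1+use^{s\omega})$. We have proved:

**Lemma 1.** *For each fixed $s>0$ there are numbers $0<y_p\le p^{-\sigma}$ satisfying (2.3) and (2.4), and*
$$e^{-s\omega}\frac{e^\gamma u}{1+us}\le\lim_{N\to\infty}\frac{kK}{\log R}\le\frac{e^\gamma u}{1+us}.\tag{2.5}$$

**3.** We now build the weight. In this section and the next, $k$ exceeds a suitable absolute constant, and for the moment $\omega\le k^{-1/2}$. Choose
$$\eta=\frac{4\log k}{\sqrt k},\qquad s=\max\Big(0,1-\frac1u\Big)+5\eta\le2,$$
and put
$$t_0=\int_0^\omega kf(t)^2e^{st}\,dt=\frac{1-f(\omega)}s.$$
The bounds for $e^{st}-1$ used above give
$$\frac u{1+us}\le t_0\le e^{s\omega}\frac u{1+us}\le\frac{e^{2\omega}}{1+5\eta}\le1-3\eta.\tag{3.1}$$

Let $\phi$ be the continuous trapezoidal function equal to $1$ for $|t-t_0|\le\eta$ and to $0$ for $|t-t_0|\ge2\eta$. With $y_r=\prod_{p\mid r}y_p$, define
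$$\Lambda=\sum_{r\mid\mathcal P}\phi\Big(\frac{\log r}{\log R}\Big)y_r\chi_r,\qquad \nu=\Lambda^2.\tag{3.2}$$
By (3.1), $\nu$ is one-dimensional, with $c_q=0$ for $q>R^{2-2\eta}$. The factor $y_r$ depends on how $r$ splits into primes, so the obstruction of [8] does not apply.

Let $Z=\sum_{r\mid\mathcal P}y_r^2g_rr^\sigma$. Give $r$ the probability $y_r^2g_rr^\sigma/Z$, and put $S=\log r/\log R$. The events $p\mid r$ are independent, with probabilities
$$\frac{y_p^2g_pp^\sigma}{1+y_p^2g_pp^\sigma}=\frac kpf(t_p)^2e^{st_p}+O(p^{-2}).$$
Thus the mean $\bar S$ of $S$ tends to $t_0$, and
$$k\operatorname{Var}S\le e^{s\omega}\int_0^u\frac{x\,dx}{(1+sx)^2}+o(1)\le3\log k.$$
For the last step, the integral is at most $2$ if $u\le2$. Otherwise $s\ge\frac12$, and it is at most $2+4\log(u/2)\le2\log k$.

Since $\sqrt k\,t_p\le1$, and $e^x\le1+x+x^2$ for $|x|\le1$, the means of $\exp\big(\pm\sqrt k(S-\bar S)\big)$ are at most $\exp(k\operatorname{Var}S)\le k^3$. Hence, for large $N$,
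$$\operatorname{Prob}(|S-t_0|>\eta)\le3/k.\tag{3.3}$$
In particular, the mean $Q$ of $\phi(S)$ is at least $1-3/k$.

Compare $\Lambda$ with the complete product $\psi=\prod_{p\le w}(1+y_p\chi_p)$. From (2.1), (2.3) and orthogonality,
$$E^*(\Lambda\psi)=KZQ,\qquad E^*\psi^2=KZ.$$
Cauchy's inequality gives $E^*\nu\ge KZQ^2$. On the other hand,
$$E\nu=\sum_r\phi\Big(\frac{\log r}{\log R}\Big)^2y_r^2g_r\le e^{-s(t_0-2\eta)}ZQ,$$
and $E\nu\ge e^{-s}Z(1-3/k)\gg1$ by (3.3). Therefore
$$\mathcal M(\nu)\ge\frac{kK}{\log R}\,Q\,e^{s(t_0-2\eta)}.$$
Our choice of $s$ ensures that
$$\frac u{1+us}\ge\frac{\min(1,u)}{1+5\eta},\qquad st_0\ge\frac{us}{1+us}\ge\max\Big(0,1-\frac1u\Big).$$
Together with (2.5), these show that for large $N$
$$\mathcal M(\nu)\ge(1-c\eta)\Phi(u).\tag{3.4}$$

**4.** It remains to give the remainder a bilinear form. The $X_q$ with $q\mid\mathcal P$ are linearly independent, so the coefficients $c_q$ of (3.2) can be read from any expansion of $\nu$. Write $\phi(t)=\int\hat\phi(\xi)e^{i\xi t}d\xi$, where $\hat\phi$ is integrable. Then
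$$\nu=\iint\hat\phi(\xi)\hat\phi(\xi')\prod_{p\le w}(U_p+V_pX_p)\,d\xi\,d\xi',\tag{4.1}$$
where $U_p+V_pX_p=(1+y_pe^{i\xi t_p}\chi_p)(1+y_pe^{i\xi't_p}\chi_p)$.

We have $|U_p|\le(1+g_p)^2$ and $|U_p+V_p|\le4$. For $p>3k$ we also have $|U_p|\ge\frac14$, whence $|V_p/U_p|\le17$. Let $P_0$ be the product of the primes up to $3k$. The coefficient of $X_q$ in the product in (4.1) is then
$$T\prod_{p\mid q,\ p>3k}\frac{V_p}{U_p},\qquad T\ll(\log N)^{2k},\tag{4.2}$$
where $T$ depends on $q$ only through $(q,P_0)$. In particular $c_q\ll\tau(q)^5(\log N)^{2k}$. Counting integers in residue classes, we get
$$\sum_{N<n\le2N}\nu(n)=NE\nu+O\big(R^2(\log N)^C\big).\tag{4.3}$$

Let $A,B\ge1$ and $AB=R^2$. List the prime factors of $q$ in decreasing order, let $a$ be the longest initial product not exceeding $A$, and put $b=q/a$. Denote greatest and least prime factors by $P^+$ and $P^-$, with $P^-(1)=\lfloor w\rfloor+1$. Our factorisation is the only one in which $a\le A$ and either $b=1$ or
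$$\lfloor A/a\rfloor<P^+(b)<P^-(a).\tag{4.4}$$
If $c_q\ne0$ and $b>1$, then $b<qw/A\le B$, because $\omega\le2\eta$. So $\sum c_q\Delta_h(q)$ equals the sum of $c_{ab}\Delta_h(ab)$ over divisors $a\le A$, $b\le B$ of $\mathcal P$ such that $b=1$ or (4.4) holds.

Insert (4.1) and (4.2), and fix $(a,P_0)$ and $(b,P_0)$, which can be done in $O(1)$ ways. Separate the variables in each inequality of (4.4) by the identity
$$1_{m<n}=\int_0^1e^{2\pi i(n-m)x}\sum_{1\le j\le N}e^{-2\pi ijx}\,dx\qquad(0\le m,n\le N),$$
whose kernel has $L^1$ norm $O(\log N)$. What remains, including the part with $b=1$, are bilinear forms as in (1.4), but with $|\alpha_a|\le\tau(a)^5$ and $|\beta_b|\le\tau(b)^5$.

Trivially $\Delta_h(q)\ll\tau(q)^kN(\log N)/q$ for $q\le N$. The terms with $\max(\tau(a),\tau(b))>Y$ therefore contribute
$$\ll\frac{N(\log N)^C}Y\sum_{a,b\le N}\frac{(\tau(a)\tau(b))^{k+6}}{ab}\ll N,$$
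if $Y$ is a large enough power of $\log N$. In the other terms the coefficients are at most $Y^5$. Thus
$$\Big|\sum_qc_q\Delta_h(q)\Big|\le(\log N)^C\mathcal B_h(A,B)+O(N).\tag{4.5}$$

Finally, if $\omega>k^{-1/2}$ we use the weight belonging to $k^{-1/2}$, noting that $\Phi(\sqrt k)\ge e^{-1/\sqrt k}\Phi(u)$. From (3.4), (4.3) and (4.5) we obtain the following strengthening of Lemmas 3 and 4 of [6].

**Theorem 1.** *Let $k$ exceed an absolute constant, and let $0<\omega\le2$. For large $N$ there is a one-dimensional weight $\nu=\Lambda^2$, with $\Lambda$ of level $R$ and $E\nu\gg1$, such that*
$$\sum_{N<n\le2N}\nu(n)=(1+o(1))NE\nu,$$
*and, for every $h\in\mathcal H$ and all $A,B\ge1$ with $AB=R^2$,*
$$\sum_{N<n\le2N}\varpi(n+h)\nu(n)\ge\Big(1-\frac{c\log k}{\sqrt k}\Big)\frac{\Phi(k\omega)}kN(\log R)E\nu-(\log N)^C\mathcal B_h(A,B).$$

Since $\Phi(u)\to e^{1+\gamma}$ as $u\to\infty$, insertion into the left side of (1.3) yields:

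**Corollary.** *Let $\theta>2e^{-1-\gamma}$ and $k\ge k_0(\theta)$. Suppose that for each $h\in\mathcal H$ there is a factorisation $AB=N^\theta$, with $A,B\ge1$, such that $\mathcal B_h(A,B)\ll N(\log N)^{-C}$ for every $C$. Then $n+\mathcal H$ contains two primes for infinitely many $n$.*

*Remark.* For $\theta<\frac12$ the hypothesis is true. Indeed, $\Delta_h(q)$ is a sum of at most $\tau(q)^k$ errors in the prime number theorem modulo $q$. The Bombieri–Vinogradov theorem applies once large values of $\tau(q)$ have been discarded as above. One may take $\theta=0.49$ and $\omega=6/k$. Thus a smoothing by itself carries the GPY sieve to bounded gaps, a possibility raised in [6, Section 1].

**5.** We next show that $\Phi$ cannot be improved. The weight of [6] is not a square, so it is natural to admit every non-negative $\nu$ of the form (1.2). The argument is modelled on the classical Bernstein–Walsh bound for the growth of polynomials.

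Fix any $s>0$ and apply Lemma 1. For $2k<p\le w$ we have $|\chi_p|\le1$ and $x_p=y_pp^{\sigma/2}<1$. Hence
$$m_p(z)=\frac{1+x_pp^z\chi_p}{1+x_pp^{-z}\chi_p}=x_pp^z\chi_p+\frac{1-x_p^2\chi_p^2}{1+x_pp^{-z}\chi_p}\tag{5.1}$$
is regular for $\Re z\ge0$. It has modulus $1$ when $\Re z=0$, and (2.3) says that $m_p(\sigma/2)=L_p/\kappa_p$.

Keep $N$ fixed for a moment. The last fraction in (5.1) is bounded in the half-plane, and $E\chi_p=0$. So $Em_p(z)$ is bounded there, and so is $p^{-z}E(X_pm_p(z))$. By independence and (1.2), the regular function
$$G(z)=R^{-2z}E\Big(\nu\prod_{2k<p\le w}m_p(z)\Big)$$
is bounded for $\Re z\ge0$.

On the imaginary axis $|G(z)|\le E\nu$, since $\nu\ge0$. The Phragmén–Lindelöf principle extends this inequality to $z=\sigma/2$, where it reads
$$E\Big(\nu\prod_{2k<p\le w}L_p\Big)\le e^s\,E\nu\prod_{2k<p\le w}\kappa_p.$$
For $p\le2k$ we have $0\le L_p\le p/(p-1)=(1+o(1))\kappa_p$, by (2.4). Thus $E^*\nu\le(1+o(1))e^sKE\nu$, and (2.5) gives
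$$\mathcal M(\nu)\le\frac{e^{\gamma+s}u}{1+us}+o(1).$$
Take $s=1-1/u$ if $u>1$, and $s$ arbitrarily small otherwise. We arrive at:

**Theorem 2.** *For every $k\ge2$ and $0<\omega\le2$, we have*
$$\mathcal M(\nu)\le\Phi(k\omega)+o(1)$$
*as $N\to\infty$, uniformly over all one-dimensional weights $\nu$. In particular, if $\theta\le2e^{-1-\gamma}$, then for large $N$ no such weight makes the main term of (1.3) positive with $m=1$.*

**6.** Now let $\Lambda$ be an arbitrary non-zero function of level $R$. To bound $\mathcal M(\Lambda^2)$ we need a standard fact on smooth numbers.

For $q\mid\mathcal P$, $q\le R$, let $\mu_q$ be the measure with mass $q/(\varphi(q)\varphi(r)\log w)$ at $\log r/\log w$, for each $r\mid\mathcal P/q$. Its Laplace transform at $s\ge0$ is
$$\frac1{\log w}\prod_{p\le w}\Big(1-\frac1p\Big)^{-1}\prod_{p\mid\mathcal P/q}\Big(1-\frac{1-p^{-s/\log w}}p\Big).$$
Since $\sum_{p\mid q}(\log p)/p\ll\log\log R$, this tends, uniformly in $q$, to
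$$\exp\Big(\gamma-\int_0^1\frac{1-e^{-st}}t\,dt\Big).$$
The limit is the Laplace transform of $\rho$ [10, Chapter III.5]. The continuity theorem gives:

**Lemma 2.** *As $N\to\infty$, the finite measures $\mu_q$ converge weakly to $\rho(t)\,dt$, however $q\mid\mathcal P$, $q\le R$, varies with $N$.*

For $h\in\mathcal H$ put
$$e_{h,p}(n)=\frac{1-p\,1_{p\mid n+h}}{\sqrt{p-1}},\qquad e_{h,r}=\prod_{p\mid r}e_{h,p}.$$
Fix $h$. Complete $1,e_{h,p}$ to an orthonormal basis of the real functions modulo $p$. The added functions have mean zero and vanish when $p\mid n+h$. Let $f_j$ run over the products of added functions belonging to distinct primes, and let $q_j$ be the product of those primes. We have an orthonormal expansion
$$\Lambda=\sum_{rq_j\mid\mathcal P,\ rq_j\le R}a^{(h)}_{r,j}\,e_{h,r}f_j.$$
When $(n+h,\mathcal P)=1$ we have $e_{h,r}(n)=\varphi(r)^{-1/2}$. Also the $f_j$ are orthogonal under $E_h$, with $E_hf_j^2=q_j/\varphi(q_j)$. Hence
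$$E_h\Lambda^2=\sum_j\frac{q_j}{\varphi(q_j)}\Big(\sum_r\frac{a^{(h)}_{r,j}}{\sqrt{\varphi(r)}}\Big)^2.$$

We apply Cauchy's inequality with a linear factor, as Polymath does in bounding $M_k$ [7, Corollary 37]. Fix $v\ge0$ and put $I_1=\int_0^\infty\rho(t)(1+vt)^{-1}dt$. By Lemma 2,
$$E_h\Lambda^2\le(I_1+o(1))\sum_{r,j}\big(a^{(h)}_{r,j}\big)^2(\log w+v\log r).\tag{6.1}$$

Let $\Lambda_d$ be the part of the expansion with $rq_j=d$. It is the projection of $\Lambda$ on the functions of period $d$ that have mean zero in each prime component. So it does not depend on $h$.

If $k_p=k$, the Gram matrix of the $e_{h,p}$, $h\in\mathcal H$, has diagonal entries $1$ and other entries $-1/(p-1)$, so its norm is at most $p/(p-1)$. For the finitely many other primes its norm is at most $k$. Consequently
$$\sum_h\sum_{r,j:\ p\mid r}\big(a^{(h)}_{r,j}\big)^2\le\big(1+O(1/p)\big)\sum_{d:\ p\mid d}E\Lambda_d^2.$$
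Multiply by $\log p$ and sum over $p$. As $d\le R$, the result is at most $(\log R+O(\log\log R))E\Lambda^2$. Summing (6.1) over $h$ now gives $\mathcal M(\Lambda^2)\le(u+v)I_1+o(1)$. With the best $v$,
$$\mathcal M(\Lambda^2)\le\Psi(u)+o(1).\tag{6.2}$$

**7.** To approach (6.2) we follow Maynard's construction [5], letting each variable run over smooth numbers, including those larger than $w$. Functionals over smooth numbers appear also in [13, Section 6.1], from which nothing is used here.

Suppose that $\eta=\omega^{1/3}$ is less than a small absolute constant. Let $z$ be a large constant, exceeding the differences of elements of $\mathcal H$, and put $W=\prod_{p\le z}p$. Choose $n_0$ with $(n_0+h,W)=1$ for all $h\in\mathcal H$. With $v\ge0$ to be chosen, put
$$F(\mathbf t)=\prod_{h\in\mathcal H}\frac1{1+vt_h}\quad\text{if }\ \omega\sum_ht_h\le1-\eta,$$
and $F=0$ otherwise. Define
$$\Lambda(n)=1_{n\equiv n_0\,(W)}\sum_{\prod r_h\mid\mathcal P/W}F\Big(\Big(\frac{\log r_h}{\log w}\Big)_h\Big)\prod_h\frac{e_{h,r_h}(n)}{\sqrt{\varphi(r_h)}}.\tag{7.1}$$
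Its level is $WR^{1-\eta}\le R$ for large $N$.

Expand $\Lambda^2$ as a sum over pairs $\mathbf r,\mathbf r'$, and take means prime by prime.

- Under $E$, a prime contributes $1/(p-1)$ if it divides $r_i$ and $r_i'$ for the same $i$. This gives $j=k$ principal patterns.
- Under $E_h$, it contributes $1/(p-1)+O(p^{-2})$ if it divides $r_i$ and $r_i'$ for some $i\ne h$, or divides $r_h$ alone, or divides $r_h'$ alone. This gives $j=k+1$ principal patterns.

Any other occurrence of a prime contributes $O(p^{-2})$, with a constant independent of $z$.

Replace the principal contributions by $1/(p-1)$ and the others by $0$, and then drop the coprimality conditions. Since $0\le F\le1$, each of these two steps changes the sum by at most
$$\prod_{z<p\le w}\Big(1+\frac j{p-1}+\frac C{p^2}\Big)-\prod_{z<p\le w}\Big(1+\frac j{p-1}\Big)\ll\frac1z\Big(\frac{\varphi(W)}W\log w\Big)^j,$$
again uniformly in $z$. Lemma 2 with $q=W$ evaluates the remaining sums, because $F$ is continuous almost everywhere. We find
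$$\mathcal M(\Lambda^2)=u\,\frac JI+O(1/z)+o(1),\tag{7.2}$$
where
$$I=\int F^2\prod_i\rho(t_i)\,dt_i,\qquad J=\int\Big(\int F\rho(t_h)\,dt_h\Big)^2\prod_{i\ne h}\rho(t_i)\,dt_i.$$

Put $I_2=\int_0^\infty\rho(t)(1+vt)^{-2}dt$. Let $\bar t$ be the mean of the probability density $\rho(t)(1+vt)^{-2}/I_2$, so that $I_1=I_2(1+v\bar t)$. With $u'=(1+4\eta)u$, choose $v$ to minimise $(u'+v)I_1$. A minimum exists, since this quantity is at least $\log(1+v)$. Its derivative in $v$ is $I_2(1-u'\bar t)$. Hence $u'\bar t\le1$, with equality unless $v=0$. In either case
$$u'I_1^2/I_2=(u'+v)I_1=\Psi(u')\ge\Psi(u).\tag{7.3}$$

Give the $t_i$, $i\ne h$, this density independently. Then $S=\omega\sum_{i\ne h}t_i$ has mean at most $u\bar t\le1-3\eta$. Since $(1+vt)^{-2}$ is non-increasing, the second moment of $t_i$ is at most $\bar t\int t^2\rho\big/\int t\rho$. So $\operatorname{Var}S\le c\omega$, and by Chebyshev's inequality $S\le1-2\eta$ with probability at least $1-c\eta$.

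On this event the inner integral in $J$ includes the range $t_h\le\eta^{-2}$. By the same monotonicity argument, the range $t_h>\eta^{-2}$ accounts for at most $c\eta^2I_1$ of $I_1$. Thus
$$J\ge(1-c\eta)I_1^2I_2^{k-1},\qquad I\le I_2^k.$$
Combining these with (7.2), (7.3) and (6.2), and taking $z$ large, we conclude:

**Theorem 3.** *For every $k\ge2$ and $0<\omega\le2$ we have, for large $N$,*
$$(1-c\omega^{1/3})\Psi(k\omega)\le\sup_\Lambda\mathcal M(\Lambda^2)\le\Psi(k\omega)+o(1),$$
*where $\Lambda$ runs over all non-zero functions of level $R$.*

The lower bound is trivial when $\omega$ is not small. The lower and upper bounds can nevertheless be matched throughout. As $v\to\infty$ we have $vI_1=\log v+c_0+o(1)$, where $c_0=\int_1^\infty\rho(t)\,dt/t>0$. It follows that
$$\Psi(u)=\log(u\log u)+1+c_0+o(1)\qquad(u\to\infty).\tag{7.4}$$
On using $\min(\omega,1/\log k)$ in the lower bound, we see that the optimum is asymptotic to $\Psi(k\omega)$ as $k\to\infty$, uniformly in $\omega$.

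The weights (7.1) are compatible with hypotheses of Zhang's type. Suppose that, for every $C$ and uniformly for $(a,\mathcal P)=1$,
$$\sum_{q\mid\mathcal P,\ q\le R^2}\Big|\sum_{\substack{N<n\le2N\\ n\equiv a\,(q)}}\varpi(n)-\frac N{\varphi(q)}\Big|\ll\frac N{(\log N)^C}.\tag{7.5}$$
The square of (7.1) is a combination of classes modulo $Wq$ on which $n\equiv n_0\ (W)$ and $X_q=1$, with coefficients $O(\tau(q)^2(\log N)^C)$. Average (7.5) over the reduced classes $a=n+h$ modulo $\mathcal P$ with $n\equiv n_0\ (W)$ and $X_{\mathcal P/W}(n)=1$. Each reduced class that is needed modulo $Wq$ then occurs with frequency at least $\tau(q)^{-k}$. After large values of $\tau(q)$ are discarded as in Section 4, this justifies (1.3). Therefore *(7.5) implies that $n+\mathcal H$ contains $m+1$ primes infinitely often, provided*
$$(1-c\omega^{1/3})\Psi(k\omega)>2m/\theta.\tag{7.6}$$

The corresponding criterion in [7] is $M_k^{[\omega]}>2m/\theta$. In our scaling, $M_k^{[\omega]}$ is the optimum over functions $F$ supported where $t_h\le1$ for all $h$ and $\sum t_h\le1/\omega$. Cauchy's inequality with the factor $1+vt_h$ gives
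$$M_k^{[\omega]}\le\Psi_0(u)=\min_{v\ge0}\,(u+v)\int_0^1\frac{dt}{1+vt}<\Psi(u).$$
So for each fixed $u$ and large $k$, the left side of (7.6) exceeds $M_k^{[\omega]}$. For $u\le1$, Theorem 1 already gains a factor $e^\gamma$ in the limit, since $\Psi_0(u)\le u$. As $u\to\infty$, the difference $\Psi(u)-\Psi_0(u)$ tends to $c_0$. The choice $v=10$ gives $\Psi_0(6)\le1.6\log11<3.84$, as stated in Section 1.

*Concluding Remark.* These results are asymptotic in $k$ and contain no new estimate for primes in progressions. They do not lower the numerical bounds for prime gaps in [4], [9], [12], or the exponent for many primes quoted in [9]. Our upper bounds concern the criterion (1.3), and do not cover the enlarged supports of [7]. One case is also left undecided: for fixed $u>1$, we do not know whether non-negative weights that are neither one-dimensional nor sums of squares of level-$R$ functions can exceed $\Psi(u)$.
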